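# Periodic solutions of superlinear second order equations: a short proof by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gidoni proved that a time-periodic superlinear equation $\ddot x+f(t,x)+p(t,x,\dot x)=0$ has a periodic solution if the solutions through the origin of the phase plane exist over a whole period. Other solutions may blow up. We derive this theorem from one elementary estimate and Brouwer's fixed point theorem for a disc. The proof uses no polar coordinates, rotation number or degree, and it needs no information on how solutions blow up.

## 1. Introduction

Consider

$$\ddot x+g(t,x,\dot x)=0,\qquad g(t,x,y)=f(t,x)+p(t,x,y), \tag{E}$$

under the following assumptions.

- **(A1)** $f$ and $p$ are $T$-periodic in $t$ and Carathéodory: measurable in $t$, continuous in the other variables for a.e. $t$, and bounded on each compact set by an integrable function of $t$.
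- **(A2)** Every Cauchy problem for (E) with initial time in $[0,T]$ has a unique solution.
- **(A3)** $f(t,x)/x\to+\infty$ as $|x|\to\infty$, uniformly in $t$.
- **(A4)** $|p(t,x,y)|\le\gamma_p(t)+C_p|x|$, with $\gamma_p\in L^1(0,T)$ and $C_p>0$.
- **(A5)** For every $\bar t\in[0,T]$, the solution with $x(\bar t)=\dot x(\bar t)=0$ can be continued to all of $[0,T]$.

A solution has an absolutely continuous derivative and satisfies (E) almost everywhere.

**Theorem 1** (Gidoni [7, Theorem 4]). *Under (A1)–(A5), equation (E) has a $T$-periodic solution.*

### Previous work

For $f=f(x)$, existence is due to Fučík and Lovicar [6] when $p=p(t)$, and to Struwe [13] for general $p$. Capietto, Mawhin and Zanolin [2] gave a proof by continuation. When $f$ depends on $t$, solutions can blow up [3], so the Poincaré map need not be defined on the whole plane.

Gidoni handles this by assigning the rotation number $+\infty$ to solutions that blow up. In the numbering of the arXiv version of [7], he then proves the following.

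1. Solutions can unwind by at most half a turn, and blow-up forces infinitely many turns (Proposition 7).
2. The extended rotation number is jointly continuous in the initial time, final time and initial point (Lemma 8).
3. Solutions that stay large rotate fast (Lemma 9).
4. Solutions that start large rotate many times. This uses the time-reversed system and a covering argument (Lemma 10).
5. The Poincaré–Bohl theorem applies on an open set whose boundary has half-integer rotation.

The method is placed in a degree theory in [8]. Cagnetta and Gidoni [1] extend it to planar systems, taking infinite rotation at blow-up and the conclusion of step 4 as hypotheses. According to [1], the same technique is used in [12], a paper I have not been able to consult. Feltrin, Fonda and Sfecci [4] use a different method for the special case $\ddot x+\lambda f(t,x)=0$ with small $\lambda>0$.

### What is new

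The contribution is a simpler proof of Theorem 1, under the same hypotheses, which uses none of steps 1–5. We count zeros only for solutions that exist on $[0,T]$ and whose final state is a positive multiple of their initial state. Among large solutions of this kind, the count is locally constant. A single variation-of-constants inequality bounds a solution in terms of its number of zeros. These two facts allow us to cut off the Poincaré map without creating false fixed points.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for it, shows that the argument also works without uniqueness.

The ingredients have classical antecedents. Bounds for solutions with a given number of zeros go back at least to Hartman [11]. Using an integer attached to large solutions in place of an a priori bound is the idea of [2]. The cutoff device comes from the usual degree-free proof of the Leray–Schauder alternative (see [9]). Our threshold $N$ plays the role of Gidoni's rotation threshold.

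### Standard facts used

Write $z=(x,\dot x)$. Besides Brouwer's theorem, we use two textbook consequences of (A1) and (A2); see [5, Ch. 1, §1] or [10, Ch. I, §5].

- *Continuation.* Local solutions exist. A solution for which $z$ stays bounded on its maximal interval in $[0,T]$ exists on all of $[0,T]$.
- *Continuous dependence.* Suppose the solution with $z(t_0)=\xi$ exists on a compact interval $J\subset[0,T]$. Then so do the solutions with nearby data in $J\times\mathbb R^2$, and $z$ depends continuously on the data, uniformly on $J$.

## 2. Solutions with few zeros are bounded

We use (A3) and (A4) only through two inequalities. For each $L\ge0$, (A1) and (A4) give $m_L\in L^1(0,T)$ such that

$$|g(t,x,y)|\le m_L(t)\qquad\text{for } |x|\le L,\ y\in\mathbb R. \tag{1}$$

For each $\omega>0$ there is a nonnegative $h\in L^1(0,T)$ such that

$$\operatorname{sgn}(x)\,g(t,x,y)\ge\omega^2|x|-h(t)\qquad\text{for all } x,y. \tag{2}$$

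Indeed, choose $L$ with $f(t,x)/x\ge\omega^2+C_p$ for $|x|>L$, and take $h=\gamma_p+m_L+\omega^2L$.

**Lemma.** *For each integer $k\ge1$, the solutions on $[0,T]$ with fewer than $k$ zeros form a bounded subset of $C^1[0,T]$.*

*Proof.* Put $\omega=2\pi k/T$, take $h$ from (2), and let $H=\|h\|_{L^1}$. Let $x$ be such a solution and put $r=\sqrt{\omega^2x^2+\dot x^2}$.

Suppose that $|t-s|\le\pi/\omega$ and that $x$ has constant sign $\sigma=\pm1$ strictly between $s$ and $t$. Variation of constants gives

$$\omega x(t)=w_s(t)+\int_{\min(s,t)}^{\max(s,t)}\sin\bigl(\omega|t-u|\bigr)\,\bigl(\ddot x(u)+\omega^2x(u)\bigr)\,du,$$

where

$$w_s(t)=\omega x(s)\cos\omega(t-s)+\dot x(s)\sin\omega(t-s)$$

is a sinusoid of amplitude $r(s)$. The kernel lies in $[0,1]$, and $\sigma(\ddot x+\omega^2x)\le h$ by (2). Hence

$$\omega|x(t)|\le\sigma w_s(t)+H. \tag{3}$$

*A bound at one point.* Divide $[0,T]$ into $k$ intervals of length $2\pi/\omega$. One of them has no zero of $x$ in its interior. Let $s_0$ be its midpoint. The interval is a full period of $w_{s_0}$, so it contains a point $t$ with $\sigma w_{s_0}(t)=-r(s_0)$. Then (3) gives $r(s_0)\le H$.

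*A bound everywhere.* Cut $[0,T]$ at the zeros of $x$ and at the multiples of $\pi/\omega$. There are fewer than $3k$ pieces, and $s_0$ is a cut point. Suppose that $r\le b$ at either endpoint of a piece. On that piece, (3) gives $\omega|x|\le b+H$. Integrating (E) and using (1) then gives $|\dot x|\le b+\|m_{(b+H)/\omega}\|_{L^1}$. So, on the whole piece,

$$r\le F(b):=2b+H+\|m_{(b+H)/\omega}\|_{L^1}.$$

Move from $s_0$ to the left and to the right, one piece at a time. Since $F(b)\ge b$, we find that $r$ is bounded on $[0,T]$ by the $3k$-th iterate of $F$ at $H$. This number does not depend on $x$. ∎

## 3. Proof of Theorem 1

**Step 1: the Poincaré map.** Let $z_\xi=(x_\xi,\dot x_\xi)$ be the solution with $z_\xi(0)=\xi$. Let $D$ be the set of $\xi\in\mathbb R^2$ for which it exists on $[0,T]$. For $\xi\in D$ put

$$P(\xi)=z_\xi(T),\qquad M(\xi)=\max_{[0,T]}|z_\xi|.$$

We need a fixed point of $P$.

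By continuous dependence, $D$ is open and $P$ and $M$ are continuous. Each set $D_c=\{\xi\in D: M(\xi)\le c\}$ is compact. Indeed, it is bounded, and if $\xi$ is in its closure, then $|z_\xi|\le c$ for as long as $z_\xi$ exists in $[0,T]$. By continuation, $\xi\in D_c$.

The solutions in (A5) depend continuously on $\bar t\in[0,T]$, so they are uniformly bounded. Fix $R$ such that all of them satisfy $|z|<R$ on $[0,T]$. Then $0\in D_R$, and

$$M(\xi)\ge R\quad\Longrightarrow\quad z_\xi(t)\ne0\ \text{ for all } t\in[0,T]. \tag{4}$$

**Step 2: counting zeros.** Let

$$S=\{\xi\in D:\ M(\xi)\ge R\ \text{ and }\ P(\xi)=\lambda\xi\ \text{ for some }\lambda>0\}.$$

By (4), the second condition can be written as $P(\xi)/|P(\xi)|=\xi/|\xi|$. So $S$ is closed in $D$, and $\lambda=|P(\xi)|/|\xi|$ is continuous on $S$.

For $\xi\in S$, extend $x_\xi$ from $[0,T]$ to $\mathbb R$ by the rule $x_\xi(t+T)=\lambda x_\xi(t)$. The extension need not solve (E), but it is $C^1$, and on each compact interval it depends continuously on $\xi\in S$ in the $C^1$ norm. Its zero set is $T$-periodic, and its zeros are simple by (4). Let $n(\xi)<\infty$ be the number of zeros per period.

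The function $n$ is locally constant on $S$. To see this, count the zeros in an interval $[a,a+T]$ with $x_\xi(a)\ne0$. They are simple and interior, so their number is unchanged by a $C^1$-small perturbation.

In particular, $n$ is bounded by some integer $N\ge0$ on the compact set $S\cap D_R$. Put

$$K=D_R\cup\{\xi\in S: n(\xi)\le N\},\qquad B=\{\xi\in S: n(\xi)>N\}.$$

Both sets are closed in $D$, and they are disjoint by the choice of $N$. If $n(\xi)\le N$, then $x_\xi$ has at most $N+1$ zeros in $[0,T]$. So the Lemma gives $K\subset D_c$ for some $c$. Thus $K$ is a compact subset of the open set $D\setminus B$.

**Step 3: Brouwer's theorem.** Choose a continuous $\chi:\mathbb R^2\to[0,1]$ that equals $1$ on $K$ and has compact support in $D\setminus B$. The map $\chi P$, extended by $0$ outside $D$, is continuous and bounded on $\mathbb R^2$. It maps a large closed disc into itself, so it has a fixed point $\xi$.

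If $\chi(\xi)=0$, then $\xi=0\in K$, which contradicts $\chi=1$ on $K$. Hence $\chi(\xi)>0$. It follows that $\xi\in D\setminus B$ and

$$P(\xi)=\xi/\chi(\xi).$$

So either $M(\xi)<R$ or $\xi\in S\setminus B$. In both cases $\xi\in K$. Therefore $\chi(\xi)=1$ and $P(\xi)=\xi$. The $T$-periodic extension of $x_\xi$ solves (E). ∎

## 4. Two complements

### The necessary and sufficient condition

As in [7, Corollary 5], Theorem 1 gives the following statement. Under (A1)–(A4), a $T$-periodic solution exists if and only if there is a $T$-periodic function $a$, with absolutely continuous derivative, such that for every $\bar t\in[0,T]$ the solution with $z(\bar t)=(a(\bar t),\dot a(\bar t))$ exists on $[0,T]$.

For necessity, let $a$ be the periodic solution. For sufficiency, apply Theorem 1 to the equation for $u=x-a$. Its terms are

$$\tilde f(t,u)=f(t,u+a(t)),\qquad \tilde p(t,u,v)=p(t,u+a(t),v+\dot a(t))+\ddot a(t),$$

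and they satisfy (A1)–(A5).

### A version without uniqueness

Replacing Brouwer's theorem by Schauder's gives the following result. It contains Theorem 1, by the choice of $R$ in Step 1.

**Theorem 2.** *Let $g(t,x,y)$ be a Carathéodory function, $T$-periodic in $t$, that satisfies (1) for every $L$ and (2) for every $\omega$. Suppose there is $R>0$ such that every solution on a subinterval of $[0,T]$ for which $z$ vanishes somewhere satisfies $|z|<R$ throughout that subinterval. Then $\ddot x+g(t,x,\dot x)=0$ has a $T$-periodic solution.*

*Proof.* Work in $X=C^1[0,T]$ with the norm $M(x)=\max|z|$. Now let $D\subset X$ be the set of solutions on $[0,T]$. It is closed by dominated convergence. The sets $D_c=\{x\in D:M(x)\le c\}$ are compact by (1) and the Arzelà–Ascoli theorem.

The Lemma used only (1) and (2), and (4) holds by hypothesis. So Step 2 applies with solutions in place of their initial values, and with $z(T)=\lambda z(0)$ in place of $P(\xi)=\lambda\xi$. It gives a compact set $K$ and a closed set $B$ disjoint from it.

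Choose $L>R$ with $M<L$ on $K$. Choose a continuous $\chi:X\to[0,1]$ equal to $1$ on $K$ and to $0$ on $B\cup\{M\ge L\}$. Put $\tilde g(t,x,y)=g(t,\max(-L,\min(x,L)),y)$, so that $|\tilde g|\le m_L$. Define

$$\Phi(x)(t)=\chi(x)\bigl(x(T)+t\dot x(T)\bigr)-\int_0^t(t-u)\,\tilde g\bigl(u,x(u),\dot x(u)\bigr)\,du.$$

The map $\Phi:X\to X$ is continuous by dominated convergence. Its range is relatively compact: the first term stays in a bounded subset of a two-dimensional space, and Arzelà–Ascoli applies to the second. By Schauder's theorem, $\Phi$ has a fixed point $x$. It satisfies

$$\ddot x+\tilde g(t,x,\dot x)=0,\qquad z(0)=\chi(x)z(T).$$

Suppose $\chi(x)=0$. Then $z(0)=0$, and $x$ solves the original equation for as long as $|z|\le R$. By hypothesis, $|z|$ never reaches $R$. Hence $x\in D_R\subset K$, a contradiction.

So $\chi(x)>0$. Then $M(x)<L$, so $x\in D\setminus B$, and $z(T)$ is a positive multiple of $z(0)$. As in Step 3, $x\in K$. Hence $\chi(x)=1$ and $z(T)=z(0)$. ∎

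## References

1. A. Cagnetta and P. Gidoni, *Existence of a periodic solution for superquadratic Hamiltonian systems with possible finite-time blow-up*, arXiv:2604.22707 (2026).
2. A. Capietto, J. Mawhin and F. Zanolin, *A continuation approach to superlinear periodic boundary value problems*, J. Differential Equations 88 (1990), 347–395.
3. C. V. Coffman and D. F. Ullrich, *On the continuation of solutions of a certain non-linear differential equation*, Monatsh. Math. 71 (1967), 385–392.
4. G. Feltrin, A. Fonda and A. Sfecci, *A Poincaré–Birkhoff theorem for multivalued successor maps with applications to periodic superlinear Hamiltonian systems*, arXiv:2410.21045 (2024).
5. A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides*, Kluwer, 1988.
6. S. Fučík and V. Lovicar, *Periodic solutions of the equation $x''(t)+g(x(t))=p(t)$*, Časopis Pěst. Mat. 100 (1975), 160–175.
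7. P. Gidoni, *Existence of a periodic solution for superlinear second order ODEs*, J. Differential Equations 345 (2023), 401–417; arXiv:2108.13722.
8. P. Gidoni, *A topological degree theory for rotating solutions of planar systems*, arXiv:2109.04971.
9. A. Granas and J. Dugundji, *Fixed Point Theory*, Springer, 2003.
10. J. K. Hale, *Ordinary Differential Equations*, 2nd ed., Krieger, 1980.
11. P. Hartman, *On boundary value problems for superlinear second order differential equations*, J. Differential Equations 26 (1977), 37–53.
12. D. Qian and coauthors, *The existence of periodic solution for superlinear second order ODEs by a new fixed point approach* (2024), cited in [1].
13. M. Struwe, *Multiple solutions of anticoercive boundary value problems for a class of ordinary differential equations of second order*, J. Differential Equations 37 (1980), 285–295.
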